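\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A reverse Brunn--Minkowski inequality for parallel sections of zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, the Minkowski average of the parallel hyperplane sections of a zonoid has volume at most the average volume of these sections, and we characterize equality. This extends Saroglou's three-dimensional theorem on second projection bodies and gives a sharp inequality between random determinants. For sections of dimension $d$ and codimension $k$, the inequality holds for all zonoids if and only if $\min(k,d)=1$.
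\end{abstract}

\maketitle

\section{Introduction}

Let $n=k+d$ with $k,d\ge 1$, and let $\pi:\R^k\times\R^d\to\R^k$ be the projection. A convex body $K\subset\R^n$ has parallel sections $K_x=\{y\in\R^d:(x,y)\in K\}$, $x\in\pi K$. Their Minkowski integral and Minkowski average are
\[
F(K):=\int_{\pi K}K_x\,dx,\qquad M(K):=\frac{F(K)}{|\pi K|},
\]
where sets are integrated by integrating their support functions and $|\cdot|$ is volume in the appropriate dimension. These are the two usual normalizations of the \emph{fiber body} of $K$ \cite{BS,MM}. The Brunn--Minkowski inequality, in the integral form of \cite{Vit90}, bounds $|M(K)|^{1/d}$ from below by the average of $|K_x|^{1/d}$. We study the upper bound
\begin{equation}\label{main}
|M(K)|\ \le\ \frac1{|\pi K|}\int_{\pi K}|K_x|\,dx,
\qquad\text{that is,}\qquad
R(K):=\frac{|F(K)|}{|K|\,|\pi K|^{d-1}}\le 1 .
\end{equation}
For $d=1$ this is an identity. For $d\ge2$ it can fail even for symmetric bodies. If $T$ is a triangle, the octahedron with sections $(1-x)T+x(-T)$, $0\le x\le 1$, has average section area $\frac43|T|$ and $|M|=\frac32|T|$. We determine the pairs $(k,d)$ for which \eqref{main} holds for all \emph{zonoids}, the limits of finite sums of segments.

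\medskip
\noindent\textbf{Equivalent formulations.}
Let $\Pi K$ be the projection body of $K$, whose support function at a unit vector $u$ is the volume of the projection of $K$ onto $u^\perp$. Three cases of \eqref{main} can be restated as follows (Proposition \ref{prop:equiv}).
\begin{itemize}
\item For zonoids and $(k,d)=(1,2)$, it says that $\Pi(\Pi Z)\subseteq 8|Z|\,Z$ for every origin-symmetric zonoid $Z\subset\R^3$.
\item For zonoids and $k=1$, it gives
\begin{equation}\label{random}
\E\bigl|\det(X_1-X_1',\dots,X_d-X_d')\bigr|\ \le\ \frac{2^d}{d+1}\,\E\bigl|\det(X_1-X_0,\dots,X_d-X_0)\bigr|
\end{equation}
for independent copies $X_i,X_i'$ of any integrable random vector in $\R^d$.
\item For parallelotopes and all $k$, it says that
\begin{equation}\label{schneider}
|\Pi Y|\le 2^d|Y|^{d-1}\qquad\text{for every zonoid }Y\subset\R^d .
\end{equation}
\end{itemize}

\medskip
\noindent\textbf{Prior work.}
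Schneider \cite{Sch82} proposed \eqref{schneider} for all symmetric bodies, and Brannen \cite{Bra} disproved it in that generality. Saroglou proved it for three-dimensional zonoids \cite{Sar11}, and later obtained the stronger inclusion $\Pi(\Pi Z)\subseteq 8|Z|Z$ \cite{Sar15}. This inclusion, the case $(k,d)=(1,2)$ of \eqref{main}, is the closest earlier result. We have not found \eqref{main} stated for other pairs $(k,d)$.

Several inequalities for zonoids have been proved by expanding in the generating segments and treating a bounded number of vectors at a time. Examples are the log-submodularity of volume in $\R^3$ \cite{FMMZ} and the positivity of mixed second moments \cite{ML}. Our Proposition \ref{prop:deficit} is of this kind. Log-submodularity fails in $\R^4$ \cite{Sko,FHMNWZ}, whereas Saroglou's theorem, read as a statement about hyperplane sections, turns out to hold in all dimensions. Monotonicity of a deficit under the addition of segments was used by Wang \cite{Wang} for the local log-Brunn--Minkowski inequality.

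\medskip
\noindent\textbf{Main ideas of this paper.}
Expanding $|F(Z)|$ in the generators of $Z$ produces determinants whose entries are themselves determinants. We avoid this by working with a quantity in which $F$ appears only once. Identify $\R^d$ with $\{0\}\times\R^d$, write $V$ for the mixed volume in $\R^n$, and define the \emph{deficit}
\[
\Delta(K):=d\,|\pi K|\,|K|-n\,V\bigl(K[n-1],F(K)\bigr).
\]
We follow it along the bodies $K^s:=K+sM(K)$, $s\ge0$. This deformation changes the fiber body only by a dilation.

\begin{lemma}\label{lem:flow}
For every convex body $K$ we have $\pi K^s=\pi K$ and $F(K^s)=(1+s)F(K)$. Moreover, $(1+s)^{-d}|K^s|\to|\pi K|\,|M(K)|$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Since $M(K)\subset\ker\pi$, the sections of $K^s$ are $K_x+sM(K)$, $x\in\pi K$. Integrating gives the first two claims. The last follows by dominated convergence from
\[
\frac{|K^s|}{(1+s)^d}=\int_{\pi K}\Bigl|\frac{K_x+sM(K)}{1+s}\Bigr|\,dx .\qedhere
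\]
\end{proof}

By the lemma, $M(K)=F(K^s)/((1+s)|\pi K|)$. Hence
\[
\frac{d}{ds}|K^s|=nV\bigl(K^s[n-1],M(K)\bigr)=\frac{1}{1+s}\Bigl(d\,|K^s|-\frac{\Delta(K^s)}{|\pi K|}\Bigr),
\]
or equivalently
\begin{equation}\label{derivative}
\frac{d}{ds}\,\frac{|K^s|}{(1+s)^d}=-\frac{\Delta(K^s)}{|\pi K|\,(1+s)^{d+1}} .
\end{equation}
Integrating over $s\ge 0$, we obtain
\begin{equation}\label{integrated}
|K|\,\bigl(1-R(K)\bigr)=\frac1{|\pi K|}\int_0^\infty\frac{\Delta(K^s)}{(1+s)^{d+1}}\,ds .
\end{equation}
For a zonoid $Z$, two facts control the right-hand side:
\begin{enumerate}
\item $M(Z)$ is a zonoid, so every $Z^s$ is a zonoid;
\item when $k=1$, the deficit of a zonoid is the integral of a nonnegative function of $n+1$ generators.
\end{enumerate}
These give our main result.

\begin{theorem}\label{thm:main}
Let $k=1$ and let $Z\subset\R\times\R^d$ be a full-dimensional zonoid. Then $s\mapsto(1+s)^{-d}|Z+sM(Z)|$ is nonincreasing on $[0,\infty)$, and $R(Z)\le1$. Consequently \eqref{random} holds for every $d$.
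\end{theorem}

Formula \eqref{integrated} also identifies the equality cases. Let $\rho$ be a generating measure of $Z$, as defined in Section \ref{sec2}, and put
\[
\mathcal X:=\{y/t:\ (t,y)\in\supp\rho,\ t\ne0\},\qquad
\mathcal G:=(\mathcal X-\mathcal X)\cup\{y:\ (0,y)\in\supp\rho\}.
\]
We say that four points of a plane are \emph{in convex position} if they are the vertices of a convex quadrilateral.

\begin{theorem}\label{thm:equality}
In the setting of Theorem \ref{thm:main}, let $d\ge2$. Then $R(Z)=1$ if and only if, for every $(d-2)$-dimensional subspace $L\subset\R^d$ spanned by elements of $\mathcal G$, the image of $\mathcal X$ in $\R^d/L$ contains no four points in convex position. In particular, $R(Z)=1$ for parallelotopes, $R(Z)<1$ for strictly convex zonoids, and the constant in \eqref{random} is optimal.
\end{theorem}

In all remaining dimensions the inequality is false.

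\begin{theorem}\label{thm:false}
If $k,d\ge2$, there is a zonotope $Z\subset\R^k\times\R^d$ with
\[
R(Z)=\Bigl(\frac{127}{126}\Bigr)^{\lfloor\min(k,d)/2\rfloor}.
\]
Thus \eqref{main} holds for all zonoids in $\R^k\times\R^d$ if and only if $\min(k,d)=1$.
\end{theorem}

We do not settle \eqref{schneider}. The zonotopes of Theorem \ref{thm:false} are not parallelotopes, so they are not counterexamples to it. They do show that \eqref{schneider} cannot be obtained by proving \eqref{main} for all zonoids.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec2} collects the formulas we need and verifies the equivalent formulations. Theorems \ref{thm:main}, \ref{thm:equality} and \ref{thm:false} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{}
A convex body is a compact convex set with nonempty interior, and $h_K$ denotes the support function. The quantities $R$ and $\Delta$ are invariant under translations, and $R$ is also invariant under dilations.

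A finite Borel measure $\rho$ on $\R^n$ with finite first moment \emph{generates} the zonoid $Z(\rho)$ given by
\[
h_{Z(\rho)}(u)=\frac12\int|\la u,v\ra|\,d\rho(v).
\]
Every zonoid is a translate of some $Z(\rho)$, and $Z(\rho+\sigma)=Z(\rho)+Z(\sigma)$. A linear image of $Z(\rho)$ is generated by the image of $\rho$. The zonotope with generators $v_1,\dots,v_N$ is $Z(\sum_i\delta_{v_i})=\sum_i[-v_i/2,v_i/2]$. Mixed volumes of zonoids are given by
\begin{equation}\label{mixed}
V\bigl(Z(\rho_1),\dots,Z(\rho_n)\bigr)=\frac1{n!}\int|\det(v_1,\dots,v_n)|\,d\rho_1(v_1)\cdots d\rho_n(v_n),
\end{equation}
see \cite[Sec.~5.3]{Sch}, and \cite{Vit91} for the probabilistic form. In particular,
\begin{equation}\label{projbody}
h_{\Pi Z(\rho)}(u)=\frac1{(n-1)!}\int|\det(u,v_1,\dots,v_{n-1})|\,d\rho^{\otimes(n-1)} .
\end{equation}

\subsection{}
Write $v=(v',v'')\in\R^k\times\R^d$ and define
\[
g(v_0,\dots,v_k):=\sum_{i=0}^k(-1)^i\det(v_0',\dots,\widehat{v_i'},\dots,v_k')\,v_i''\ \in\R^d ,
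\]
where the hat marks an omitted vector. The next lemma is due to Billera and Sturmfels \cite{BS} for zonotopes and to Mathis and Meroni \cite{MM} for zonoids. We include a short proof to fix the normalization.

\begin{lemma}\label{lem:fiber}
The fiber body $F(Z(\rho))$ is the zonoid generated by the image of $\frac1{(k+1)!}\rho^{\otimes(k+1)}$ under $g$.
\end{lemma}

\begin{proof}
Let $Z=Z(\rho)$ and $\xi\in\R^d$. Since $Z_{-x}=-Z_x$, the set $F(Z)$ is origin-symmetric. Therefore
\[
2h_{F(Z)}(\xi)=\int_{\pi Z}\bigl(h_{Z_x}(\xi)+h_{Z_x}(-\xi)\bigr)\,dx .
\]
By Fubini's theorem, this is the volume of the image of $Z$ under the map $v\mapsto(v',\la\xi,v''\ra)\in\R^{k+1}$. Apply \eqref{mixed} to this image and expand the determinant along its last row. The result is
\[
2h_{F(Z)}(\xi)=\frac1{(k+1)!}\int|\la\xi,g(v_0,\dots,v_k)\ra|\,d\rho^{\otimes(k+1)} .\qedhere
\]
\end{proof}

For a zonotope with generators $v_1,\dots,v_N$, the fiber body thus has one generator $g_T=g((v_i)_{i\in T})$ for each $(k+1)$-element set $T$ of indices.

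\subsection{}
We now verify the reformulations stated in the introduction.

\begin{proposition}\label{prop:equiv}\leavevmode
\begin{enumerate}
\item[(a)] If $(k,d)=(1,2)$ and $Z=Z(\rho)$ is full-dimensional, then $h_{\Pi(\Pi Z)}(e_1)=8R(Z)\,|Z|\,h_Z(e_1)$.
\item[(b)] If $k=1$, $\rho$ is the law of $(1,X_0)$, and $Z(\rho)$ is full-dimensional, then $R(Z(\rho))$ is the ratio of the left side of \eqref{random} to the right side.
\item[(c)] The values of $R$ on parallelotopes in $\R^k\times\R^d$ are exactly the values of $|\Pi Y|/(2^d|Y|^{d-1})$ on full-dimensional zonotopes $Y\subset\R^d$ with $k+d$ generators, some of which may be zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{projbody}, $\Pi Z$ is generated by the image of $\rho\otimes\rho$ under $(v,w)\mapsto v\times w$. We have $e_1\times(v\times w)=-g(v,w)$. By Lemma \ref{lem:fiber}, the projection of $\Pi Z$ onto $e_1^\perp$ is therefore a quarter turn of $2F(Z)$. Its area is $4|F(Z)|=4R(Z)|Z||\pi Z|$, and $|\pi Z|=2h_Z(e_1)$.

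(b) Here $|\pi Z|=1$. By \eqref{mixed} and Lemma \ref{lem:fiber},
\[
|Z|=\frac{\E|\det(X_i-X_0)_{i=1}^d|}{(d+1)!},\qquad
|F(Z)|=\frac{\E|\det(X_i-X_i')_{i=1}^d|}{2^d\,d!}.
\]

(c) After a translation, a dilation and possibly a change of sign of one generator, the generators of a parallelotope $C$ are the columns of an $n\times n$ matrix $A$ with $\det A=1$. Let $u_1,\dots,u_n\in\R^d$ be the columns of the matrix formed by the last $d$ rows of $(A^{-1})^{\mathsf T}$, and let $Y$ be the zonotope they generate. Every spanning $n$-tuple in $\R^d$ arises in this way. Jacobi's theorem on complementary minors gives
\[
|\det(v_i')_{i\in J}|=|\det(u_i)_{i\notin J}|,\qquad
|\la\xi,g_T\ra|=|\det(\xi,(u_i)_{i\notin T})|
\]
for $|J|=k$, $|T|=k+1$ and $\xi\in\R^d$, where the $v_i$ are the columns of $A$. Hence $|C|=1$, $|\pi C|=|Y|$ and $F(C)=\frac12\Pi Y$.
\end{proof}

\section{Hyperplane sections of zonoids}\label{sec3}

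In this section and the next, $k=1$ and $n=d+1$.

\subsection{Positivity of the deficit}
The inequality in the following lemma is a special case of Adamovi\'c's extension \cite{Ada} of Hlawka's inequality. We prove it because we also need its equality cases.

\begin{lemma}\label{lem:scalar}
Let $z_0,\dots,z_n$ be real numbers with sum zero. Then
\[
(n-1)\sum_{i}|z_i|-\sum_{i<j}|z_i+z_j|\ \ge\ 0 .
\]
The inequality is strict if and only if at least two of the $z_i$ are positive and at least two are negative.
\end{lemma}

\begin{proof}
We may assume that not all $z_i$ vanish. Let $P$ and $N$ be the sets of indices of the positive and negative terms, and let $S=\sum_{i\in P}z_i=\sum_{j\in N}|z_j|$. The number $|z_i|+|z_j|-|z_i+z_j|$ equals $2\min(|z_i|,|z_j|)$ if $z_iz_j<0$, and is zero otherwise. Also $\sum_{i<j}(|z_i|+|z_j|)=n\sum_i|z_i|$. The expression in the lemma therefore equals
\[
2\sum_{i\in P,\,j\in N}\min(|z_i|,|z_j|)-2S .
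\]
Using $S=S^{-1}\sum_{i\in P,\,j\in N}|z_i||z_j|$, we rewrite it as
\[
2\sum_{i\in P,\,j\in N}\min(|z_i|,|z_j|)\Bigl(1-\frac{\max(|z_i|,|z_j|)}{S}\Bigr).
\]
If $|P|=1$ or $|N|=1$, every term is zero. Otherwise $|z_i|<S$ for all $i$, and every term is positive.
\end{proof}

For $v_0,\dots,v_n\in\R^n$, set
\[
a_i:=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_n),\qquad z_i:=a_iv_i' .
\]
Cramer's rule gives $\sum_ia_iv_i=0$. Taking first coordinates, we get $\sum_iz_i=0$. Let $\delta(v_0,\dots,v_n)\ge0$ be the expression in Lemma \ref{lem:scalar} for these numbers. The function $\delta$ is continuous, and multiplying one argument by $\lambda\in\R$ multiplies it by $|\lambda|$.

\begin{proposition}\label{prop:deficit}
For every full-dimensional zonoid $Z=Z(\rho)$,
\[
\Delta(Z)=\frac1{(n+1)!}\int\delta\,d\rho^{\otimes(n+1)} .
\]
In particular, $0\le\Delta(Z)\le\Delta(Z+Z')$ for every zonoid $Z'$.
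\end{proposition}

\begin{proof}
Permuting $v_0,\dots,v_n$ permutes $z_0,\dots,z_n$ up to a common sign. Hence neither the integral of $|z_i|$ nor that of $|z_i+z_j|$, $i\ne j$, depends on the indices. Since $|\pi Z|=\int|v'|\,d\rho$, formula \eqref{mixed} gives
\[
|\pi Z|\,|Z|=\frac1{n!}\int|z_0|\,d\rho^{\otimes(n+1)}
=\frac1{(n+1)!}\int\sum_i|z_i|\,d\rho^{\otimes(n+1)} .
\]
As a vector of $\{0\}\times\R^d$, we have $g(v_0,v_1)=v_0'v_1-v_1'v_0$. Therefore
\[
\det\bigl(g(v_0,v_1),v_2,\dots,v_n\bigr)=z_0+z_1 .
\]
By Lemma \ref{lem:fiber} and \eqref{mixed},
\[
nV\bigl(Z[n-1],F(Z)\bigr)=\frac1{2(n-1)!}\int|z_0+z_1|\,d\rho^{\otimes(n+1)}
=\frac1{(n+1)!}\int\sum_{i<j}|z_i+z_j|\,d\rho^{\otimes(n+1)} .
\]
Substituting these expressions and $d=n-1$ into the definition of $\Delta$ proves the formula. The last assertion holds because $\delta\ge 0$ and generating measures add under Minkowski addition.
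\end{proof}

\subsection{The volume inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fiber}, $M(Z)$ is a zonoid. Thus $Z^s$ is a full-dimensional zonoid for each $s\ge0$, and $\Delta(Z^s)\ge0$ by Proposition \ref{prop:deficit}. Monotonicity follows from \eqref{derivative}, and $R(Z)\le1$ follows from \eqref{integrated}.

If $X_0$ lies almost surely in an affine hyperplane, both sides of \eqref{random} vanish. Otherwise the law of $(1,X_0)$ generates a full-dimensional zonoid, and \eqref{random} follows from Proposition \ref{prop:equiv}(b).
\end{proof}

\section{Equality cases}\label{sec4}

Let $d\ge2$, let $Z=Z(\rho)$ be full-dimensional, and put $\mathcal S:=(\{1\}\times\mathcal X)\cup(\{0\}\times\mathcal G)$.

\begin{lemma}\label{lem:support}
We have $R(Z)=1$ if and only if $\delta$ vanishes on $\mathcal S^{n+1}$.
\end{lemma}

\begin{proof}
For $s>0$, the zonoid $Z^s$ is generated by the sum of $\rho$ and a positive multiple of the image of $\rho\otimes\rho$ under $g$. The support of this measure is the closure of
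\[
\mathcal S_0:=\supp\rho\ \cup\ g(\supp\rho\times\supp\rho),
\]
which does not depend on $s$. Since $\delta$ is continuous and nonnegative, Proposition \ref{prop:deficit} and \eqref{integrated} show that $R(Z)=1$ if and only if $\delta$ vanishes on $\mathcal S_0^{n+1}$.

If $v'w'\ne0$, then $g(v,w)=v'w'\,(w''/w'-v''/v')$. If $v'=0$, then $g(v,w)=-g(w,v)=-w'v''$. So the nonzero vectors of $\mathcal S_0$ and of $\mathcal S$ span the same set of lines. The claim follows from the homogeneity of $\delta$ in each argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Four points of a plane are in convex position exactly when they have a unique affine dependence up to scale, with two positive and two negative coefficients. Also, $(a_0,\dots,a_n)\ne0$ exactly when $v_0,\dots,v_n$ span $\R^n$. In that case it is their unique linear dependence up to scale.

\textbf{Step 1.}
Suppose that $u_1,\dots,u_{d-2}\in\mathcal G$ form a basis of $L$, and that the images of $x_0,\dots,x_3\in\mathcal X$ in $\R^d/L$ are in convex position. The $n+1$ vectors
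\[
(1,x_0),\dots,(1,x_3),\ (0,u_1),\dots,(0,u_{d-2})
\]
span $\R^n$. Modulo $L$, their dependence becomes the affine dependence of the four images. Hence two of $z_0,\dots,z_3$ are positive and two are negative. Lemmas \ref{lem:scalar} and \ref{lem:support} give $R(Z)<1$.

\textbf{Step 2.}
Conversely, suppose that $R(Z)<1$, and choose $v_0,\dots,v_n\in\mathcal S$ with $\delta>0$. By Lemma \ref{lem:scalar}, after relabelling, $v_i=(1,x_i)$ for $0\le i\le3$, and the unique dependence can be written $\sum_ib_iv_i=0$ with $b_0,b_1>0$ and $b_2,b_3<0$. For $i\ge4$, define
\[
w_i:=\begin{cases}
v_i&\text{if }v_i'=0,\\
v_i-v_0&\text{if }v_i'=1\text{ and }b_i\ge0,\\
v_i-v_2&\text{if }v_i'=1\text{ and }b_i<0.
\end{cases}
\]
Each $w_i$ belongs to $\{0\}\times\mathcal G$. The vectors $v_0,\dots,v_3,w_4,\dots,w_n$ still span $\R^n$. In their unique dependence, the coefficients of $v_0,\dots,v_3$ still have signs $+,+,-,-$. In particular $w_4,\dots,w_n$ are independent, so they span a subspace $L$ of dimension $n-3=d-2$. The images of $x_0,\dots,x_3$ in $\R^d/L$ have a unique affine dependence, with these signs. They are therefore in convex position.

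\textbf{Step 3.}
Let $Z$ be a parallelotope, with $\rho$ supported on a basis of $\R^n$. Dividing by an element of $\mathcal G$ either identifies two points of $\mathcal X$ or kills a basis vector lying in $\ker\pi$. The distinct images of the points of $\mathcal X$ thus stay affinely independent, and $R(Z)=1$. By Proposition \ref{prop:equiv}(b), equality holds in \eqref{random} when $X_0$ is uniform on the vertices of a simplex.

Finally, let $Z$ be strictly convex. Its face with normal $u$ is a translate of the zonoid generated by the restriction of $\rho$ to $u^\perp$. Hence $\rho(u^\perp\setminus\{0\})=0$ for all $u\ne0$. Since $Z$ is full-dimensional, $\mathcal G$ spans $\R^d$, and we can choose a subspace $L$ as in the theorem. The image of $\mathcal X$ in $\R^d/L$ is not contained in finitely many lines, as otherwise $\supp\rho$ would lie in finitely many hyperplanes. So it contains five points, no three of them collinear. By Klein's observation \cite{ES}, four of any five such points are in convex position. Thus $R(Z)<1$.
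\end{proof}

\section{Sections of higher codimension}\label{sec5}

\begin{lemma}\label{lem:example}
Let $Z_0\subset\R^2\times\R^2$ be the zonotope generated by the columns $v_1,\dots,v_6$ of
\[
\begin{pmatrix}
0&1&2&2&1&0\\
1&0&2&0&1&-1\\
1&0&0&-1&0&0\\
0&1&0&0&-1&0
\end{pmatrix}.
\]
Then $|Z_0|=24$, $|\pi Z_0|=21$ and $|F(Z_0)|=508$. Hence $R(Z_0)=508/504=127/126$.
\end{lemma}

\begin{proof}
We have $v_1+v_4=v_2+v_5=v_3+v_6=w$, where $w=(2,1,0,0)$. The three quadruples made of two of these pairs are dependent. Each of the other twelve quadruples contains one full pair and one vector from each remaining pair. Its determinant is therefore $\pm\det(w,v_1,v_2,v_3)=\pm2$. So $|Z_0|=24$.

After parallel generators are merged, $\pi Z_0$ is generated by $(0,2)$, $(3,0)$ and $(3,3)$. Its area is $6+6+9=21$.

By Lemma \ref{lem:fiber}, $F(Z_0)$ is generated by the twenty vectors
\[
g_{ijl}=\det(v_j',v_l')\,v_i''-\det(v_i',v_l')\,v_j''+\det(v_i',v_j')\,v_l'',\qquad i<j<l .
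\]
Their values are
\[
\begin{array}{c|c||c|c||c|c||c|c}
123&(2,2)&135&(0,2)&234&(-2,-4)&256&(0,-2)\\
124&(1,2)&136&(-2,0)&235&(0,-2)&345&(0,4)\\
125&(1,2)&145&(1,2)&236&(0,-2)&346&(-2,0)\\
126&(-1,0)&146&(-2,0)&245&(1,2)&356&(0,-2)\\
134&(-2,0)&156&(-1,0)&246&(-1,-2)&456&(1,-2)
\end{array}
\]
Merging parallel generators leaves
\[
(10,0),\quad(0,14),\quad(7,14),\quad(2,2),\quad(1,-2).
\]
Summing the absolute determinants of the ten pairs gives
\[
|F(Z_0)|=(140+140+20+20)+(98+28+14)+(14+28)+6=508 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Let $K\subset\R^{k_1}\times\R^{d_1}$ and $K'\subset\R^{k_2}\times\R^{d_2}$ be convex bodies, and regard $K\times K'$ as a body in $\R^{k_1+k_2}\times\R^{d_1+d_2}$. Its sections are $K_x\times K'_{x'}$. Hence $M(K\times K')=M(K)\times M(K')$. Since $R(K)=|\pi K||M(K)|/|K|$, we get $R(K\times K')=R(K)R(K')$. In the same way, taking the product with an interval in a new coordinate of either factor leaves $R$ unchanged.

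Take the product of $\lfloor\min(k,d)/2\rfloor$ copies of $Z_0$ with intervals in the remaining coordinates. By Lemma \ref{lem:example}, it has the stated value of $R$. The final assertion follows from this, from Theorem \ref{thm:main}, and from the fact that \eqref{main} is an identity when $d=1$.
\end{proof}

\end{document}
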